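# A short proof of relativized canonicity for meta-inductive inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradie, Palmigiano, Sourabh and Zhao proved that additivity of positive terms is canonical for normal distributive lattice expansions, and that meta-inductive inequalities are canonical relative to such additivity axioms. We prove both theorems directly from density and compactness. The main step is a short induction showing that a finite triangular system of inequalities solvable in a canonical extension is solvable in the original lattice. We use no correspondence algorithm, adjoints, nominals or earlier Sahlqvist-type theorem.

## 1. Previous results and what is new

Generalizing results of Fine [7] and Jónsson [13], Venema [17] proved that $\pi(p\vee q)\leftrightarrow\pi(p)\vee\pi(q)$ is canonical for every positive modal formula $\pi$. Conradie, Palmigiano, Sourabh and Zhao [3] extended this to normal distributive lattice expansions (Theorem A below). They then obtained their main result, the relativized canonicity of meta-inductive inequalities (Theorem B).

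Their proof of Theorem B adds new operators and their adjoints to the language, and extends the algorithm ALBA by new rules. It needs:

- soundness of these rules;
- a "safe" successful run, obtained from the success theorem for ALBA [1];
- two invariants of such runs;
- a conditional Esakia lemma for the adjoints;
- intersection and topological Ackermann lemmas for the enlarged language.

Theorem B contains the canonicity of ordinary inductive inequalities. That result is due to Goranko and Vakarelov [12] in the Boolean case and to Conradie and Palmigiano [1] in the distributive case. The later treatments [2, 14, 15] also use ALBA, and the reduction to the Boolean case in [4] gives canonicity only for bi-Heyting expansions. The only other route to Theorem B that we know is to treat the additive terms as non-normal primitive operations and quote [2] or [15]. This leaves the ALBA machinery inside the quoted theorem.

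**What is new is the proof.** Lemmas 3 and 4 below replace all the machinery listed above, including ALBA itself. The minimal value of a variable is defined as a meet of elements of the original lattice, so it is closed by definition. It is then held fixed as a parameter, rather than expressed by a term and substituted. Consequently no adjoints arise, and no continuity properties of adjoints need proof. The same argument allows any number of additive terms, of any arity.

Several ingredients are classical. Combining minimal valuations with Esakia's lemma [6] comes from Sambin and Vaccaro [16], and following a dependency order comes from [12]. Approximation by closed elements is as in [2, 10]. The ideal in Lemma 2 occurs in [3], which follows [17]. Here it is applied once, to an arbitrary join, so the auxiliary operator and its adjoint are unnecessary. That argument is close to the one showing that join-preserving maps are smooth [9].

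## 2. Statements

All lattices are bounded and distributive. Write $A^+=A$, and $A^-$ for the order dual of $A$. For an *order type* $\eta\in\{+,-\}^m$, put $A^\eta=\prod_i A^{\eta_i}$.

A *normal distributive lattice expansion* (DLE) is a lattice $A$ with two families of operations, $\mathcal F$ and $\mathcal G$. Each operation has an order type $\eta$ and is regarded as a map $A^\eta\to A$. Each $f\in\mathcal F$ preserves finite joins in every argument, and each $g\in\mathcal G$ preserves finite meets in every argument. The canonical extension $A^\delta$ is recalled in Section 3.

The *signed trees* $+s$ and $-s$ of a term $s$ are obtained by giving the root the indicated sign and propagating it to the leaves. The sign changes exactly at arguments of order type $-$.

A term $\pi(p_1,\dots,p_m)$ is *$\eta$-positive* if every leaf $p_i$ of $+\pi$ has sign $\eta_i$. Such a term is *additive on $A$* if
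$$\pi(a\vee b)\le\pi(a)\vee\pi(b)\qquad(a,b\in A^\eta),$$
where $a\vee b$ is taken in $A^\eta$. *Multiplicative* is defined dually.

**Theorem A** ([3, §4.2]). *If an $\eta$-positive term $\pi$ is additive on a DLE $A$, then it is additive on $A^\delta$. In fact, $\pi:(A^\delta)^\eta\to A^\delta$ preserves all nonempty joins. The dual statement holds for multiplicative terms.*

Classify signed nodes as follows, where $f\in\mathcal F$ and $g\in\mathcal G$. The Skeleton class overlaps the other two.

| Class | Nodes |
|---|---|
| Skeleton nodes | $\pm\vee,\ \pm\wedge,\ +f,\ -g$ |
| Meet nodes | $+\wedge,\ -\vee$ |
| Box nodes | $+\vee,\ -\wedge,\ +g,\ -f$ |

Meet nodes and box nodes together are called *PIA nodes*.

Fix an order type $\varepsilon$ and a strict partial order $<_\Omega$ on the variables $p_1,\dots,p_n$. A leaf $p_i$ is *critical* if its sign is $\varepsilon_i$. A signed tree is *inductive* if the branch from each critical leaf $p_i$ to the root consists of a run of PIA nodes followed by a run of Skeleton nodes, either possibly empty, such that:

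> $(*)$ At each box node of the first run, the arguments off the branch have no critical leaves and contain only variables $p_j<_\Omega p_i$.

An inequality $s\le t$ is *inductive* if $+s$ and $-t$ are inductive for a common choice of $\varepsilon$ and $\Omega$.

Now let $\Pi$ and $\Sigma$ be sets of terms, each $\eta$-positive for its own $\eta$. Add a placeholder symbol of that order type to $\mathcal F$ for each member of $\Pi$, and to $\mathcal G$ for each member of $\Sigma$. An inequality is *meta-inductive* over $(\Pi,\Sigma)$ if it comes from an inductive inequality of this larger language by replacing the placeholders with their terms.

**Theorem B** ([3, §7]). *Suppose the terms in $\Pi$ are additive on a DLE $A$ and those in $\Sigma$ are multiplicative on $A$. Then every meta-inductive inequality over $(\Pi,\Sigma)$ that is valid in $A$ is valid in $A^\delta$.*

By Theorem A, the class of DLEs satisfying these hypotheses is closed under canonical extensions. Theorem B is thus canonicity relative to that class.

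The statement in [3] is the case $\Pi=\{\pi,\lambda\}$ and $\Sigma=\{\sigma,\rho\}$, where $\pi,\sigma$ are unary and positive and $\lambda,\rho$ are unary and negative. The hypotheses on the last two are
$$\lambda(p\wedge q)\le\lambda(p)\vee\lambda(q),\qquad \rho(p)\wedge\rho(q)\le\rho(p\vee q),$$
as in [3, §§5, 9]. In [3, §7] these are misprinted in the opposite, trivially valid, direction. Read literally, that version would make McKinsey's axiom $\lambda(p)\le\Diamond\Box\neg p$ canonical, with $\lambda(p)=\Box\Diamond\neg p$, contrary to [11].

## 3. Canonical extensions

We use only the following standard facts; see [5, 8, 9].

The canonical extension $A^\delta$ of a lattice $A$ is a complete, completely distributive lattice containing $A$ as a bounded sublattice. Meets of subsets of $A$ are called *closed*, and joins of subsets of $A$ are called *open*. Each kind forms a sublattice containing $A$.

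- **Density.** Every element is the directed join of the closed elements below it, and the meet of the open elements above it.
- **Compactness.** If $\bigwedge X\le\bigvee Y$, with $X$ a set of closed elements and $Y$ a set of open elements, then the same holds for some finite subsets of $X$ and $Y$.

The construction commutes with finite products and order duals. Tuples are closed or open coordinatewise, and dualizing exchanges closed and open elements.

In a DLE, each $f\in\mathcal F$ of order type $\eta$ is extended first to closed $k$ and then to arbitrary $u$ in $(A^\delta)^\eta$ by
$$f(k)=\bigwedge\{f(a):k\le a\in A^\eta\},\qquad f(u)=\bigvee\{f(k):k\le u,\ k\text{ closed}\}.$$
The extension preserves all joins in each argument. Members of $\mathcal G$ are treated dually.

Call a monotone map $h:A^\delta\to B^\delta$ **O-continuous** if it sends open elements to open elements and preserves directed joins of open elements. Directed sets are always nonempty. Define **K-continuous** dually, using closed elements and down-directed meets. An **Esakia map** is a map with both properties.

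Both properties are preserved by composition and tupling. Reversing the orders of the domain and codomain exchanges them. Projections are Esakia maps, and constant maps with open values are O-continuous. Hence *fixing some arguments of an O-continuous map at open values leaves an O-continuous map*.

An open element of $A^\delta$ is the directed join of the elements of $A$ below it, and dually. Compactness therefore gives, for closed $c$ and open $o$:

- **(O)** If $h$ is O-continuous and $c\le h(o)$, then $c\le h(a)$ for some $a\in A$ with $a\le o$.
- **(K)** If $h$ is K-continuous and $h(c)\le o$, then $h(a)\le o$ for some $a\in A$ with $c\le a$.

**Sign convention.** For a DLE $A$, put $C=A^\delta$. We let a node of sign $+$ take its value in $C^+$, and a node of sign $-$ in $C^-$. Every connective in a signed tree is then a monotone map from the product of its children's lattices to its own lattice.

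**Lemma 1** (Esakia's lemma). *Every basic operation of $C$, with either sign, is an Esakia map. Hence every $\eta$-positive term defines an Esakia map $C^\eta\to C$.*

*Proof.* It suffices to treat the sign $+$. Constants lie in $A$, and for $\wedge,\vee$ the claim follows from complete distributivity.

An operation $f\in\mathcal F$ preserves directed joins in each argument, hence jointly. As it maps $A^\eta$ into $A$, it is O-continuous. By definition it sends closed elements to closed elements. If $D$ is a down-directed set of closed elements, compactness shows that $a\in A^\eta$ lies above $\bigwedge D$ exactly when it lies above a member of $D$. So $f(\bigwedge D)=\bigwedge f[D]$.

The case of $\mathcal G$ is dual. The claim about terms follows by composition. ∎

## 4. Proof of Theorem A

**Lemma 2.** *Let $h:A^\delta\to B^\delta$ be K-continuous and preserve directed joins of open elements. If $h(a\vee b)\le h(a)\vee h(b)$ for all $a,b\in A$, then $h$ preserves all nonempty joins.*

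*Proof.* Let $\varnothing\ne U\subseteq A^\delta$, and let $o\ge\bigvee h[U]$ be open. The set
$$I=\{a\in A:h(a)\le o\}$$
contains $\bot$ and is closed under binary joins, so it is directed. By (K), every closed element below a member of $U$ lies below a member of $I$. Density gives $\bigvee U\le\bigvee I$, and so
$$h\Big(\bigvee U\Big)\le h\Big(\bigvee I\Big)=\bigvee h[I]\le o.$$
Taking the meet over all such $o$ gives $h(\bigvee U)\le\bigvee h[U]$. The reverse inequality holds by monotonicity. ∎

Theorem A follows from Lemma 1 together with Lemma 2 and its dual. Lemma 2 and its dual also contain the abstract version of the theorem in [3, §4.1].

## 5. Triangular systems

Let $A_1,\dots,A_n$ be lattices, and put $C_i=A_i^\delta$. For $1\le i\le n$, a **clause of rank $i$** is an O-continuous map
$$h:C_1^-\times\dots\times C_{i-1}^-\times C_i\longrightarrow B^\delta$$
that preserves nonempty meets in its last argument. The lattice $B$ may depend on $h$.

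We view $h$ as a function of $x=(x_1,\dots,x_n)\in\prod_jC_j$. It is antitone in $x_1,\dots,x_{i-1}$, monotone in $x_i$, and independent of the other coordinates. A **constraint of rank $i$** is an inequality $c\le h(x)$, where $h$ is such a clause and $c\in B^\delta$ is closed.

**Lemma 3.** *If a finite set of constraints has a solution in $\prod_iC_i$, then it has a solution in $\prod_iA_i$.*

*Proof.* We use induction on $n$. For $n=0$ there are no constraints. Let $n\ge1$, let $v$ be a solution, and put
$$F=\{a\in A_1: a\text{ satisfies all the constraints of rank }1\},\qquad k=\bigwedge F.$$

*Step 1: lower $v_1$ to $k$.* Let $o\ge v_1$ be open. Each constraint of rank 1 holds at $o$, so by (O) it holds at some element of $A_1$ below $o$. The join of these finitely many elements belongs to $F$. Thus $F\neq\varnothing$ and $k\le o$. By density, $k\le v_1$.

The constraints of rank 1 hold at $k$, because their clauses preserve the meet of $F$. The others hold at $(k,v_2,\dots,v_n)$, because their clauses are antitone in $x_1$.

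*Step 2: solve for the other variables.* The element $k$ is closed in $C_1$, hence open in $C_1^-$. Fixing $x_1=k$ therefore turns the constraints of rank greater than 1 into constraints on $x_2,\dots,x_n$. By induction they hold at some $(k,a_2,\dots,a_n)$ with $a_i\in A_i$.

*Step 3: raise $k$ into $A_1$.* For each constraint $c\le h(x)$ of rank greater than 1, the map $h(\,\cdot\,,a_2,\dots,a_n)$ is O-continuous on $C_1^-$. By (O), there is $b\in A_1$ with $b\ge k$ in $C_1$ and $c\le h(b,a_2,\dots,a_n)$.

Let $a_1$ be the meet of these finitely many $b$. The constraints of rank greater than 1 hold at $(a_1,\dots,a_n)$ by antitonicity. Those of rank 1 hold because $a_1\ge k$. ∎

## 6. Proof of Theorem B

Let $s\le t$ be the inductive inequality, with placeholders, from which the given inequality arises. Interpret each placeholder on $C=A^\delta$ by the term function of its term. Then $s$ and $t$ take the same values as the two sides of the given inequality.

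By Section 3 and Theorem A, all nodes, including placeholders, have the following properties under the sign convention:

- Every connective is an Esakia map.
- A Skeleton node preserves nonempty joins in each argument, and hence preserves directed joins.
- A meet node is the binary meet of its lattice.
- A box node preserves nonempty meets in each argument.

Number the variables so that $p_j<_\Omega p_i$ implies $j<i$. By adding a dummy variable, assume that the last variable $p_n$ does not occur in $s\le t$. Use the terminology of Section 5 with $A_i=A^{\varepsilon_i}$ and $C_i=C^{\varepsilon_i}$.

A critical leaf $p_j$ takes its value in $C_j$, and a noncritical leaf $p_j$ takes its value in $C_j^-$. By composition:

> $(\dagger)$ A signed tree with no critical leaves, and with variables among $p_1,\dots,p_{i-1}$, defines an O-continuous map on $C_1^-\times\dots\times C_{i-1}^-$.

**Lemma 4.** *The function defined by an inductive signed subtree $\alpha$ of $+s$ or $-t$ has the form $S(h_1(x),\dots,h_m(x))$, where the $h_l$ are clauses and $S$ preserves directed joins.*

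*Proof.* Suppose first that the Skeleton run of every critical branch of $\alpha$ is empty. We show by induction that $\alpha$ is a nonempty finite meet of clauses, each of rank $n$ or of rank $i$ for some critical leaf $p_i$ of $\alpha$. This suffices in this case, since finite meets preserve directed joins.

If $\alpha$ has no critical leaves, it is a clause of rank $n$, by $(\dagger)$ and because it is constant in $x_n$. A critical leaf $p_i$ is a clause of rank $i$. If the root is a meet node, combine the decompositions of its two children.

Otherwise the root is a box node $\circledast$. By $(*)$, up to the order of its arguments, $\alpha=\circledast(\bar\gamma,\beta)$, where only $\beta$ has critical leaves. By induction write $\beta=h_1\wedge\dots\wedge h_m$. Then
$$\alpha=\circledast(\bar\gamma,h_1)\wedge\dots\wedge\circledast(\bar\gamma,h_m).$$
If $h_l$ has rank $i$, then $\bar\gamma$ involves only $p_1,\dots,p_{i-1}$. This follows from $(*)$ when $i<n$, and from the choice of $p_n$ when $i=n$. By $(\dagger)$ and composition, $\circledast(\bar\gamma,h_l)$ is O-continuous on the domain of $h_l$. It preserves nonempty meets in $x_i$, because $h_l$ and $\circledast(\bar\gamma,\cdot)$ preserve them and $\bar\gamma$ does not depend on $x_i$. So it is a clause of rank $i$. This completes the first case.

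If some Skeleton run is nonempty, the root of $\alpha$ is a Skeleton node and so preserves directed joins. Its immediate subtrees are inductive, and the lemma follows by induction on the tree. ∎

We can now finish. By Lemma 4, write
$$s(x)=S(\mathbf h(x)),\qquad t(x)=T(\mathbf h'(x)),$$
where $\mathbf h$ and $\mathbf h'$ are finite tuples of clauses. The map $S$ takes values in $C$, and $T$ takes values in $C^-$. Both preserve directed joins, and in particular are monotone.

Fix a valuation $v\in C^n$. Take any closed tuples $\mathbf c\le\mathbf h(v)$ and $\mathbf d\le\mathbf h'(v)$, each coordinate being read in the codomain of its clause. Lemma 3 gives $a\in A^n$ with $\mathbf c\le\mathbf h(a)$ and $\mathbf d\le\mathbf h'(a)$. Since $s\le t$ is valid in $A$, we have, in the order of $C$,
$$S(\mathbf c)\le s(a)\le t(a)\le T(\mathbf d).$$
By density, the tuples $\mathbf c$ and $\mathbf d$ range over directed sets with joins $\mathbf h(v)$ and $\mathbf h'(v)$. Therefore
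$$s(v)=\bigvee_{\mathbf c}S(\mathbf c)\ \le\ \bigwedge_{\mathbf d}T(\mathbf d)=t(v).$$
This proves Theorem B. ∎

Taking $\Pi=\Sigma=\varnothing$, we have also proved that all inductive DLE-inequalities are canonical.
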